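\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The optimal error term in the inscribed radius estimate]{The optimal error term in the inscribed radius estimate for fully nonlinear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For embedded, uniformly $(m+1)$-convex hypersurfaces moving with a concave velocity $G$, we show that the reciprocal of the inscribed radius exceeds its cylindrical value by a factor of at most $1+\frac{m+o(1)}{2\log G}$. Both the rate and the constant are attained by a neckpinch.
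\end{abstract}
\maketitle

\section{Introduction}

An embedded hypersurface is noncollapsed if it can be touched from the inside, at each point, by a ball whose radius is comparable to the curvature scale. The largest radius of such a touching ball is the inscribed radius, and we write $\mu$ for its reciprocal. For mean convex mean curvature flow, the bound $\mu \leq CH$ goes back to White \cite{White1},\cite{White2}. Other proofs are due to Sheng and Wang \cite{Sheng-Wang} and Andrews \cite{Andrews}, and the latter was carried over to concave velocities in \cite{ALM}. Brendle \cite{Brendle1},\cite{Brendle2} discovered that the constant improves to its cylindrical value as the curvature blows up (see also \cite{HK1},\cite{Langford}). For the velocity $G_\kappa = \big( \sum_{i<j} (\lambda_i+\lambda_j-2\kappa)^{-1} \big)^{-1}$ of \cite{Brendle-Huisken}, Brendle and Hung \cite{Brendle-Hung} proved that
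\begin{equation}\label{BH}
\mu \leq \Big( \frac{(n-1)(n+2)}{4}+\delta \Big) G_\kappa + C_1(\delta)
\end{equation}
for each $\delta>0$. Langford and Lynch \cite{Langford-Lynch} then obtained the analogue of (\ref{BH}) for all concave velocities and all uniformly $(m+1)$-convex solutions in Euclidean space. Local versions of related pinching estimates appear in \cite{Langford-McCoy}. These results do not say how fast $\mu/G$ improves.

In this paper, we determine the rate, together with its constant. Let $\Gamma \subset \R^n$ be an open symmetric convex cone. Let $\gamma: \Gamma \to (0,\infty)$ be smooth, symmetric, concave, and homogeneous of degree one, with $\partial_i \gamma>0$. Let $\zeta_l = (0,\hdots,0,1,\hdots,1)$ be the vector with $l$ zeros, and put $c_l = \gamma(\zeta_l)^{-1}$ if $\zeta_l \in \Gamma$. We fix $\kappa \geq 0$ and an integer $1 \leq m \leq n-1$ with $\zeta_m \in \Gamma$. The ambient space $X^{n+1}$ is either $\R^{n+1}$ or a compact Riemannian manifold. We study closed embedded hypersurfaces $M_t = F(M,t) = \partial\Omega_t$, $0 \leq t<T<\infty$, which move into the bounded open sets $\Omega_t$ with velocity
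\[G = \gamma(\lambda_1-\kappa,\hdots,\lambda_n-\kappa).\]
Here $\lambda_1 \leq \hdots \leq \lambda_n$ are the principal curvatures with respect to the outward normal $\nu$. We call such a solution \textit{admissible} if $(\lambda_1-\kappa,\hdots,\lambda_n-\kappa)$ stays in a symmetric cone $\Gamma_0 \subset \Gamma$ such that $\Gamma_0 \cap S^{n-1}$ is compact and $\zeta_l \notin \Gamma_0$ for $l>m$. This includes the uniformly parabolic, uniformly $(m+1)$-convex solutions of \cite{Langford-Lynch}. Following \cite{Brendle-Hung}, we set
\[\mu(x,t) = \sup_y \Big( -\frac{2 \langle \exp_{F(x,t)}^{-1}(F(y,t)),\nu(x,t) \rangle}{d(F(x,t),F(y,t))^2} \Big),\]
where $y$ ranges over all points with $0<d(F(x,t),F(y,t)) \leq \frac{1}{2} \, \text{\rm inj}(X)$.

\begin{theorem}\label{main}
Consider an admissible solution. For each $\eps>0$, there is a constant $G_0$, depending on $\eps$ and the solution, such that
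\[\mu \leq c_m G \, \Big( 1+\frac{m+\eps}{2\log G} \Big) \qquad \text{whenever } G \geq G_0.\]
\end{theorem}

The coefficient $\frac{m}{2}$ depends neither on the velocity nor on the dimension. It cannot be lowered:

\begin{theorem}\label{sharp}
Suppose that $X=\R^{n+1}$, $\kappa=0$, and $\gamma$ extends continuously by zero to $\partial\Gamma$. Then there are an admissible solution and a point $x \in M$ such that, as $t \to T$, we have $G(x,t) \to \infty$ and
\[\mu(x,t) = c_m G(x,t) \, \Big( 1+\frac{m+o(1)}{2\log G(x,t)} \Big).\]
\end{theorem}

For $n \geq 3$, the flow with velocity $G_\kappa$ satisfies $H \leq CG_\kappa$ on bounded time intervals \cite[Proposition 2.4]{Brendle-Huisken}. Hence it is always admissible with $m=1$, and (\ref{BH}) improves to
\[\mu \leq \frac{(n-1)(n+2)}{4} \, G_\kappa + \Big( \frac{(n-1)(n+2)}{8}+o(1) \Big) \frac{G_\kappa}{\log G_\kappa}.\]
In particular, (\ref{BH}) holds with $\log C_1(\delta) = \big( \frac{(n-1)(n+2)}{8}+o(1) \big) \delta^{-1}$ as $\delta \to 0$, and Theorem \ref{sharp} shows that this growth is optimal. Admissibility is also automatic under the assumptions of Theorem \ref{sharp} if $m$ is the largest integer with $\zeta_m \in \Gamma$, because $\max \mu/G$ is then nonincreasing \cite{ALM}.

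Let $a = \partial_1\gamma(\zeta_m)$. Concavity gives $G \leq a(\lambda_1+\hdots+\lambda_m)+c_m^{-1}\lambda_n$. Since $\lambda_n \leq \mu$, Theorem \ref{main} implies an analogue of the Hamilton-Ivey estimate for the Ricci flow.

\begin{corollary}\label{HI}
In the setting of Theorem \ref{main},
\[\lambda_1+\hdots+\lambda_m \geq -\frac{m+\eps}{2a} \, \frac{G}{\log G} \qquad \text{whenever } G \geq G_0.\]
\end{corollary}

For example, embedded two-convex mean curvature flow in $\R^{n+1}$ satisfies $\lambda_1 \geq -(1+o(1)) \frac{H}{2\log H}$. To our knowledge, Theorem \ref{main} and Corollary \ref{HI} are new even for mean curvature flow. For that flow, the logarithmic rate is familiar from asymptotic expansions around a fixed cylindrical singularity \cite{AV},\cite{Gang-Sigal},\cite{Sun-Xue}. Theorem \ref{main} says that, to this order, no point of large curvature is worse than the center of a nondegenerate neckpinch.

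Our proof requires control of the derivatives of the second fundamental form $h$. This is known for mean curvature flow \cite{White2},\cite{HK2}, for the flow with velocity $G_\kappa$ \cite{Brendle-Huisken}, and for certain flows which satisfy a convexity estimate \cite{Lynch1},\cite{Lynch2}. No convexity estimate is available in our generality, and we show that none is needed.

\begin{theorem}\label{derivative}
Every admissible solution satisfies $|\nabla^l h| \leq C(l) \, G^{l+1}$ for all $l \geq 1$, where $C(l)$ depends on $l$ and the solution.
\end{theorem}

Let us outline the argument. For Theorem \ref{derivative}, we observe that noncollapsing makes the exterior region convex up to a time delay. This supplies an exterior barrier, after which a maximum principle bounds the curvature. Next, a blow-up argument in the spirit of \cite{HK1} and \cite[Section 3]{Brendle-Hung} shows that the flow is nearly cylindrical wherever $\mu/G$ is nearly $c_m$. To prove Theorem \ref{main}, we consider a point where $\frac{\mu}{c_mG}-1$ first touches a logarithmic barrier, at a small height $\delta$. We show that $\Delta \log G$ is then asymptotic to an explicit multiple of $\delta$ on a large parabolic neighborhood. This forces the gradient term in the evolution of $\mu$ to be too large on average. Finally, Theorem \ref{sharp} follows from a maximum principle for an explicit dumbbell.

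\section{Overview of basic estimates}

From now on, we fix an admissible solution, and constants may depend on it. Let $G^{ij} = \frac{\partial G}{\partial h_{ij}}$, and let $G^i$ be its diagonal entries in a principal frame $e_1,\hdots,e_n$. We put
\[L = \partial_t - G^{ij}\nabla_i\nabla_j, \qquad |h|_G^2 = \sum_i G^i\lambda_i^2.\]
Recall that $G$ is a concave function of $h$, and that $\sum_i G^i\lambda_i = G+\kappa\sum_i G^i$. Admissibility bounds $G^i$ from above and below. The velocity satisfies $LG = (|h|_G^2+O(1)) \, G$, where the error comes from the ambient curvature. By the maximum principle, $G$ has a positive lower bound. Altogether,
\begin{equation}\label{basic}
C^{-1} \leq G^i \leq C, \qquad G \geq C^{-1}, \qquad |h| \leq CG, \qquad G \leq C\lambda_n.
\end{equation}

The next two statements are variants of results in \cite{ALM},\cite{Brendle2},\cite{Brendle-Huisken}. We need slightly different forms, so proofs are included in the appendix.

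\begin{proposition}\label{noncollapsing}
There is a constant $\Lambda$ such that $\mu \leq \Lambda G$.
\end{proposition}

For the second statement, suppose that boundaries $M_t=\partial\Omega_t$ in Euclidean space move inward with an arbitrary smooth velocity $V$, and put $G = \gamma(\lambda)$. Here $\mu(x) = \sup_y k(x,y)$, where
\[k(x,y) = 2d^{-2}\langle W,\nu(x) \rangle, \qquad W = F(x)-F(y), \qquad d=|W|.\]
Fix $(x,t)$. If the supremum is attained at a point $y \neq x$, we call $y$ a \textit{partner} of $x$, and for a function $f$ we define
\[\D f = 2d^{-2} \big( f(y)-f(x)+\langle \nabla f(x),W \rangle \big).\]
If $x$ has no partner, then $\mu=\lambda_n$, and we define $\D f = \nabla_n\nabla_n f$.

\begin{lemma}\label{two.point}
Assume that $\lambda \in \Gamma$ at $x$ and at its partner, if there is one. Let $\phi$ be a smooth function with $\phi \geq \mu$ in a backward neighborhood of $(x,t)$ and $\phi=\mu$ at $(x,t)$. Then the following statements hold at $(x,t)$.

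(i) If $\lambda_i=\mu$, then $\nabla_i\phi=0$. If $x$ has a partner, then $\nabla_i\phi = -2d^{-2}(\mu-\lambda_i)\langle W,e_i \rangle$ for all $i$.

(ii) We have $\partial_t\phi \leq \mu^2V+\D V$, with equality if $\phi \geq \mu$ in a full neighborhood.

(iii) We have
\[G^{ij}\nabla_i\nabla_j\phi + |h|_G^2\mu - 2\sum_{\lambda_i<\mu} \frac{G^i (\nabla_i\phi)^2}{\mu-\lambda_i} \geq \mu^2G+\D G.\]
\end{lemma}

To \textit{rescale at $(x_0,t_0)$ at scale $r$} means to pass to geodesic normal coordinates at $F(x_0,t_0)$, shift $t_0$ to $0$, and divide lengths by $r$ and times by $r^2$. This replaces $\kappa$ by $r\kappa$. On any fixed ball $B_R$, the metric becomes Euclidean up to an error $O(r^2)$ in each $C^N$ norm, and $\exp_P^{-1}(Q) = Q-P+O(r^2|Q-P|^2)$. Hence, if $q$ is the second fundamental form, the normal velocity, or the quotient in the definition of $\mu$, then
\begin{equation}\label{chart}
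|q-q_{\text{\rm Eucl}}| \leq C(R) \, r^2 \, (1+|q|).
\end{equation}

\section{A pointwise bound for the curvature derivatives}

We begin with an interior estimate of Ecker-Huisken type (cf. \cite{Ecker-Huisken},\cite{Sheng-Zhu}). Its hypothesis puts no restriction on the normal at points of large curvature. In this respect, it resembles Caffarelli's passage from approximate to exact monotonicity \cite{Caffarelli}.

\begin{lemma}\label{regularity}
Given $C_0$, there exists $\eta>0$ with the following property. Endow $\bar{B}_1 \subset \R^{n+1}$ with a metric which is $\eta$-close to the Euclidean one in $C^2$, and let $e$ be the unit vector field in the direction of $\partial_{n+1}$. Let $\Sigma_t \subset \bar{B}_1$, $t \in [-1,0]$, be a smooth family of hypersurfaces with compact spacetime track and no boundary in $B_1$. Suppose that $\Sigma_t$ moves with velocity $G$, where $\kappa \leq 1$, $C_0^{-1} \leq G^i \leq C_0$, and $C_0^{-1}G \leq |h| \leq C_0G$. If
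\[\langle \nu,e \rangle \geq \tfrac{3}{4}-\eta G\]
everywhere, then $G \leq 8/\eta$ in $B_{1/4} \times [-\frac{1}{8},0]$.
\end{lemma}

\begin{proof}
Let $v = \langle \nu,e \rangle$ and $\psi(P,t) = 1-2|P|^2+2t$. We have $\partial_t\nu = \nabla G$ and, by the Codazzi equations, $G^{ij}\nabla_i\nabla_j\nu = \nabla G-|h|_G^2\nu+O(1)$. Moreover, $\sum_i G^i\lambda_i-G$ is bounded. Therefore,
\[Lv \geq |h|_G^2v-C(1+G), \qquad |\nabla\psi|+|L\psi| \leq C,\]
where $C$ depends only on $C_0$ and $n$. Consider
\[Z = v-\frac{1}{4}-\frac{1}{4(1+G)}-\eta\psi^3G.\]
By assumption, $Z \geq \frac{1}{4}-\eta(1+\psi^3)G$. On the parabolic boundary, $\psi \leq -1$, hence $Z>0$. Suppose that $Z$ has a first zero. At that point, $G \geq \frac{1}{8\eta}$, $\eta|\psi|^3G \leq 2$, and $v-\eta\psi^3G \geq \frac{1}{4}$. Consequently,
\begin{align*}
0 \geq LZ &\geq |h|_G^2 (v-\eta\psi^3G) + \frac{G^{ij}\nabla_iG\nabla_jG}{2(1+G)^3} - C\eta\psi^2|\nabla G| - CG \\
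&\geq C^{-1}G^2 - C\eta^2\psi^4G^3 - CG.
\end{align*}
Since $\eta^2\psi^4 \leq (\eta|\psi|^3)^{4/3} \leq CG^{-4/3}$, we obtain $G^2 \leq CG^{5/3}$. This is impossible if $\eta$ is small. Thus $Z>0$. The assertion follows, as $\psi \geq \frac{1}{2}$ in the smaller region.
\end{proof}

\begin{proposition}\label{graph}
Suppose that $t_j \geq \frac{T}{2}$ and $r_jG(x_j,t_j) \to 0$. Rescale at $(x_j,t_j)$ at scale $r_j$, in such a way that $\nu(x_j,t_j)=\partial_{n+1}$. If $j$ is large, the rescaled flow contains the graph of a function $u$ on $B_{1/8}^n \times [-\frac{1}{8},0]$ with $u(0,0)=0$, $|Du| \leq 1$, and $|D^2u|+|\partial_tu| \leq C$. The constant $C$ does not depend on the sequence.
\end{proposition}

\begin{proof}
We write $P = (P',P_{n+1})$ and work in $B_R \times [-R^2,0]$, where $R$ is fixed but as large as needed. Note that $r_j \to 0$, and that the rescaled velocity is at least $r_j/C$. Hence (\ref{basic}), (\ref{chart}), and Proposition \ref{noncollapsing} give the following facts about the Euclidean curvatures and the Euclidean velocity $V=(1+o(1))G$, after enlarging $\Lambda$:

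(a) $|\lambda_1|+V \leq C_0\lambda_n$.

(b) The open ball of radius $(\Lambda V)^{-1}$ which is tangent to $M_t$ from the inside at a given point lies in $\Omega_t$, as far as it lies in $B_R$.

We apply (b) at the base point and recall that $\Omega_t$ decreases in $t$. This gives a sequence $\eps_j \to 0$ such that $\Omega_t \supset B_R \cap \{P_{n+1} \leq -\eps_j\}$ for all $t \leq 0$. \\

\textit{Step 1:} We claim that $\text{\rm dist}((p,0),\Omega_t^c) \to 0$ for each fixed $p \in \R^n$ and $t<0$. If not, then $B_\eps((p,0)) \subset \Omega_t$ for some $\eps \in (0,1)$ and infinitely many $j$. Fix $\ell>1+4|p|$ with $\ell^2>200C_0|t|$, and let $\alpha=2C_0$. Consider the graphs
\[P_{n+1} = \beta \, (|P'-p|^{-\alpha}-\ell^{-\alpha})-\eps_j, \qquad \tfrac{\eps}{2} \leq |P'-p| \leq \ell,\]
for $0 \leq \beta \leq \beta_0$. We choose $\beta_0>0$, independent of $j$, so that the slope is at most $1$ and the height is at most $\frac{\eps}{2}$. The graph with $\beta=0$ lies in $\Omega_t$, and so do the boundaries of all the graphs. For $\beta>0$, the graph has a principal curvature $\tau>0$ of multiplicity $n-1$, and the remaining one is at most $-\frac{\alpha+1}{2}\tau$. At a first contact with $M_t$, we would have $\lambda_n \leq \tau$ and $\lambda_1 \leq -\frac{\alpha+1}{2}\tau$, contrary to (a). So there is no contact. Consequently, for large $j$ in our subsequence, $\Omega_t$ contains $\{|P'| \leq \frac{\ell}{2}, \, -1 \leq P_{n+1} \leq \eps'\}$, where $\eps' \in (0,\frac{1}{8})$ is independent of $j$.

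For $s \in [t,0]$, we now consider the paraboloids
\[P_{n+1} = \eps' \, \big( 1-8\ell^{-2}|P'|^2-100C_0\ell^{-2}(s-t) \big), \qquad |P'| \leq \tfrac{\ell}{2}.\]
They start in $\Omega_t$, and their boundaries stay in $\Omega_s$. At a first contact with $M_s$, we would have $V \geq 50C_0\eps'\ell^{-2}$ and $\lambda_n \leq 16\eps'\ell^{-2}$, again contrary to (a). Thus the origin lies in the open set $\Omega_0$. This is absurd, and the claim is proved. \\

\textit{Step 2:} We next show that, if $P,Q \in \Omega_t^c \cap B_R$ and $t' = t+\Lambda|P-Q|^2 \leq 0$, then the segment from $P$ to $Q$ lies in $\Omega_{t'}^c$. Let $P(s)$ solve
\[\frac{d}{ds}P(s) = \frac{Q-P(s)}{2\Lambda|Q-P(s)|^2}, \qquad P(t)=P.\]
This point traverses the segment and reaches $Q$ at time $t'$. Suppose that $P(s) \in M_s$ for some $s<t'$. Since $Q \notin \Omega_s$, (b) gives $\Lambda V \geq 2\langle P(s)-Q,\nu \rangle \, |P(s)-Q|^{-2}$. Hence $V+\langle \frac{d}{ds}P(s),\nu \rangle \geq \frac{3}{4}V>0$. The left hand side is the derivative of the signed distance from $P(s)$ to $M_s$. Therefore $P(s) \in \Omega_s^c \subset \Omega_{t'}^c$ for all $s$. \\

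\textit{Step 3:} Fix an $n$-simplex $S$ in $\{P_{n+1}=0\}$ which contains the disk of radius $3$ about the origin. Let $t_* = -2-n\Lambda(1+\text{\rm diam} \, S)^2$. By Step 1, the vertices of $S$ are limits of points of $\Omega_{t_*}^c$. Applying Step 2 $n$ times, we obtain simplices $S_j \subset \Omega_{-2}^c$ which converge to $S$. After enlarging $\eps_j$, we have $S_j \subset \{|P_{n+1}| \leq \eps_j\}$.

Since $V>0$, the simplex $S_j$ is disjoint from $M_t$ for $t \in [-1,0]$. Let $\Sigma_t$ be the part of $M_t \cap \bar{B}_1$ below $S_j$. It has no boundary in $B_1$ and lies in $\{|P_{n+1}| \leq \eps_j\}$. Moreover, $0 \in \Sigma_0$, because the vertical segment below the origin lies in $\Omega_0$. At a point of $\Sigma_t$, the interior tangent ball of radius $\rho = \min\{(\Lambda V)^{-1},\frac{1}{2}\}$ is disjoint from $S_j$, so it lies below $S_j$. Looking at its highest point, we find $\rho(1-\nu_{n+1}) \leq 2\eps_j$. Thus
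\begin{equation}\label{tilt}
\nu_{n+1} \geq 1-C\eps_j(1+G) \quad \text{on } \Sigma_t.
\end{equation}
Lemma \ref{regularity} now bounds the curvature of $\Sigma_t$ in $B_{1/4} \times [-\frac{1}{8},0]$. By (\ref{tilt}), $\nu_{n+1} \to 1$ there. A vertical line over $B_{1/8}^n$ passes from $\Omega_t$ to $S_j$, and it leaves $\Omega_t$ whenever it meets $\Sigma_t$. So it meets $\Sigma_t$ exactly once, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derivative}]
It suffices to consider $t \geq \frac{T}{2}$. Since Proposition \ref{graph} applies to every sequence, there is a number $\theta>0$ such that its conclusion holds at each such point $(x,t)$ at the scale $\theta/G(x,t)$. On the matrices with eigenvalues in $\Gamma_0$, the function $\gamma$ agrees with the infimum of its linearizations at these matrices. That infimum is concave and uniformly elliptic on all symmetric matrices. The equation for $u$ depends smoothly on the position and on $Du$, which is H\"older continuous. The Evans-Krylov estimate (see \cite{Krylov},\cite{Wang}) therefore bounds $h$ in a H\"older norm. The rescaled velocity equals $\theta$ at the base point, so it exceeds $\frac{\theta}{2}$ in a backward neighborhood of definite size. There, all derivatives of $\gamma$ are bounded, and Schauder estimates complete the proof.
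\end{proof}

\section{Blow-up limits at almost extremal points}

We may assume that $G$ is unbounded. Given points with $G(x_j,t_j) \to \infty$, we rescale at $(x_j,t_j)$ at the scale $r_j = (c_mG(x_j,t_j))^{-1}$. In this section and the next, \textit{all quantities on the rescaled flows are Euclidean}; in particular, $G=\gamma(\lambda)$. Consider a bounded region in which the rescaled curvature is bounded from above and away from zero. There, $\mu$ and $G$ differ from their Riemannian counterparts by $O(r_j)$. By Theorem \ref{derivative}, $V-G=O(r_j)$ in each $C^N$ norm.

Near a point $x$ of this region, $M_t$ contains a graph of definite size, and the inscribed balls cover a one-sided neighborhood of definite size. Hence a partner $y$ of $x$ either lies on this graph or has a definite distance from $x$. In either case, $\lambda_n(y) \leq \mu(x) \leq \mu(y)$, so the curvature at $y$ is also bounded from above and away from zero. It follows that $\D(V-G)=O(r_j)$. Lemma \ref{two.point} gives
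\begin{equation}\label{evolution}
L\mu \leq |h|_G^2\mu - 2\sum_{\lambda_i<\mu} \frac{G^i(\nabla_i\mu)^2}{\mu-\lambda_i} + O(r_j)
\end{equation}
in the viscosity sense. By Lemma \ref{two.point}(i), the sum is at least $C^{-1}|\nabla\mu|^2$.

\begin{proposition}\label{cylinder}
We have $\limsup_{G \to \infty} \mu/G \leq c_m$. Moreover, suppose that $G \to \infty$ and $\mu/G \to c_m$ along $(x_j,t_j)$. Then, up to a subsequence and a rigid motion, the rescaled flows contain normal graphs which converge smoothly on compact sets to
\[\R^m \times S^{n-m}(r(t)), \qquad r(t)^2 = 1-2t/c_m, \qquad t \leq 0.\]
On each compact set, for $j$ large, the partners of points on these graphs lie on the graphs.
\end{proposition}

\begin{proof}
Let $\beta = \limsup_{G \to \infty} \mu/G$, and take any sequence which realizes $\beta$. By Theorem \ref{derivative}, a subsequence of the rescaled flows converges smoothly, in a backward neighborhood of the base point, to a flow in $\R^{n+1}$ with velocity $G=\gamma(\lambda)$ and $\lambda \in \Gamma_0$. On the limit, let $\mu^*$ be the upper limit of $\mu$ along all converging sequences of points. By (\ref{evolution}) and the stability of viscosity subsolutions,
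\[L\mu^* \leq |h|_G^2\mu^*-C^{-1}|\nabla\mu^*|^2.\]
Furthermore, $LG=|h|_G^2G$ and $\mu^* \leq \beta G$, with equality at the base point. The strong maximum principle gives $\mu^*=\beta G$, and then the inequality gives $\nabla G=0$.

Each point of the neighborhood is again a limit of points which realize $\beta$, so the argument can be repeated there. Since $\partial_tG=|h|_G^2G>0$, the velocity never exceeds its value at the base point, and the size of the neighborhoods does not degenerate. A diagonal argument yields a complete immersed limit flow on $(-\infty,0]$ with $\nabla G=0$ and $\mu^*=\beta G$. From $\partial_tG \leq CG^3$, we get $\int_{-\infty}^0 G \, dt=\infty$. The principal curvatures satisfy $\partial_t\lambda_i=G\lambda_i^2$, so a negative one would blow up at a finite time in the past. Hence $\lambda_1 \geq 0$.

We claim that $\lambda_n=\beta G$. Suppose instead that $\lambda_n<\beta G=:\rho^{-1}$ at some point $(x,t)$. Approximate $(x,t)$ by points at which $\mu \to \rho^{-1}$. These have partners at a definite distance. By Theorem \ref{derivative}, neighborhoods of the partners subconverge to a smooth hypersurface $N$ with $G>0$, and the partners converge to a point $Y \in N$. Near $x$, the map $F-\rho\nu$ parametrizes a hypersurface $N'$ with normal $\nu$ and principal curvatures $\frac{\lambda_i}{1-\rho\lambda_i} \geq 0$. The distance between $N$ and $N'$ is at least $\rho$, and this value is attained by $Y$ and $F(x)-\rho\nu(x)$. As $Y \neq F(x)$, the first variation shows that $Y=F(x)-2\rho\nu(x)$ and that the outward normal of $N$ at $Y$ is $-\nu(x)$. The second variation, along geodesics with a common initial velocity, gives $h_N+h_{N'} \leq 0$. Thus $h_N \leq 0$ at $Y$, which contradicts $G>0$.

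As in \cite[Proposition 3.1]{Brendle-Hung}, we now differentiate $\lambda_n=\beta G$ in time and find $\sum_i G^i\lambda_i(\lambda_n-\lambda_i)=0$. Hence $\lambda=\lambda_n\zeta_l$ for some $l$. By the Codazzi equations, $h$ is parallel, so the limit covers a shrinking cylinder. Admissibility gives $l \leq m$. Therefore $\beta=c_l \leq c_m$, with equality only if $l=m$.

Finally, the inscribed radius of the approximating hypersurfaces tends to $r(t)$. Two sheets with the same orientation cannot converge to the same part of the cylinder, since the inner one would meet an inscribed ball of the outer one. So we obtain single-valued graphs, also when $m=n-1$. The inscribed balls cover the region enclosed by the graph, which proves the last assertion.
\end{proof}

\section{A sharp logarithmic bound for $\mu$}

We write $c=c_m$, $a=\partial_1\gamma(\zeta_m)$, $b=\partial_n\gamma(\zeta_m)$, and $u = \frac{\mu}{cG}-1$. Suppose that
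\[0<K<\limsup_{G \to \infty} \, u\log G.\]
To prove Theorem \ref{main}, we must show that $K \leq \frac{m}{2}$.

The function $\log G-K/u$, extended by $-\infty$ to $\{u \leq 0\}$, is upper semicontinuous and unbounded from above. Choose points $(x_j,t_j)$ at which it attains its maximum over $M \times [0,t_j]$, in such a way that these maxima tend to infinity. Let $\delta=\delta_j=u(x_j,t_j)>0$. Then $G(x_j,t_j) \to \infty$. By Proposition \ref{cylinder}, $\delta \to 0$, and the rescaled flows converge to the shrinking cylinder. Moreover, $r_j \leq Ce^{-K/\delta}$, so all errors $O(r_j)$ are $O(\delta^3)$.

We parametrize the graphs by $(z,\omega) \in \R^m \times S^{n-m}$, with the base point at $z=0$. Estimates are understood to hold on any given compact set, for $j$ large, with constants depending on that set. On the graphs, $\mu$ is locally a supremum of functions which are uniformly bounded in $C^2$. (Near the diagonal, write $y=x+sv$ in a chart; then $k$ extends smoothly to $s=0$.) Hence $\mu$ is Lipschitz and semiconvex in spacetime. By Alexandrov's theorem, Lemma \ref{two.point} holds with $\phi=\mu$ almost everywhere. The singular part of $\nabla^2\mu$ is nonnegative, so (\ref{evolution}) holds in the sense of distributions.

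By the choice of $(x_j,t_j)$, we have $u \leq \delta \, (1+\frac{\delta}{K}\log(cG))^{-1}+C\delta^3$ after rescaling. Thus the function
\[w = \delta-\frac{\delta^2}{K}\log(cG)-u\]
satisfies $w \geq -C\delta^3$, and $w \leq C\delta^3$ at the base point. Let
\[\mathcal{L} = L-2G^{ik}\nabla_i\log G \, \nabla_k, \qquad E = \frac{2}{cG}\sum_{\lambda_i<\mu} \frac{G^i(\nabla_i\mu)^2}{\mu-\lambda_i}.\]
Then $\mathcal{L}u \leq -E+C\delta^3$ and $\mathcal{L}\log G \leq |h|_G^2+C\delta^3$. Since $|h|_G^2 \to \frac{1}{cr^2}$, where $r=r(t)$, we obtain
\[\mathcal{L}w \geq E-\delta^2 \Big( \frac{1}{Kcr^2}+o(1) \Big).\]
Let $\mathcal{H}_{j,R}$ be the Dirichlet Green's function of $\mathcal{L}$ on $\{|z|<R\}$ which represents values at the base point. Since $\mathcal{L}1=0$, its mass on each time slice is at most $1$. The comparison principle gives
\begin{equation}\label{green}
\int_{\{t=-S\}} \mathcal{H}_{j,R} \, w + \int_{-S}^0 \int \mathcal{H}_{j,R} \, E \leq \delta^2 \Big( \frac{1}{K}\int_{-S}^0 \frac{dt}{cr^2}+o(1) \Big),
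\end{equation}
uniformly for bounded $S>0$. The operator $\mathcal{L}$ converges smoothly to
\begin{equation}\label{limit.operator}
\partial_t-a\Delta_{\R^m}-br^{-2}\Delta_{S^{n-m}}.
\end{equation}
Hence $\mathcal{H}_{j,R}$ converges locally uniformly on $\{|z|<R, \, t<0\}$ to the Green's function of (\ref{limit.operator}), which is positive.

From now on, all compact sets are contained in $\{t<0\}$. Let $\Phi=c(1+\delta)G$, so that $\Phi-\mu=cGw+O(\delta^2)$. It follows from (\ref{green}) that
\begin{equation}\label{integral}
\mu \leq \Phi+C\delta^2, \qquad \iint \big( |\Phi-\mu|+E+|\nabla\mu|^2 \big) \leq C\delta^2.
\end{equation}
These bounds determine the Laplacian of $\log G$ to leading order:

\begin{proposition}\label{laplacian}
We have $\delta^{-1}\Delta\log G \to -\frac{1}{acr^2}$ locally uniformly on $\{t<0\}$.
\end{proposition}

\begin{proof}
We write $f=O_*(\delta^\alpha)$ if, for all $N$ and $\eps>0$, the spacetime $C^N$ norm of $f$ on each compact set is $O(\delta^{\alpha-\eps})$. The following fact will be used repeatedly. Suppose that $f$ is locally bounded in every $C^N$, and that $|\iint f\chi| \leq C\delta^{\alpha-\eps}\|\chi\|_{C^1}$ for each $\eps>0$ and all $\chi$ supported in any given compact set. Then $f=O_*(\delta^\alpha)$. To see this, multiply $f$ by a cutoff function and interpolate between a fixed negative Sobolev norm and one of very high order. \\

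\textit{Step 1:} By (\ref{integral}), applied to $\nabla\Phi=\nabla\mu+\nabla(\Phi-\mu)$, we have
\begin{equation}\label{grad}
\nabla G=O_*(\delta).
\end{equation}
Lemma \ref{two.point}(ii) shows that, almost everywhere,
\begin{equation}\label{time}
\partial_t\Phi-\Phi^2G = \partial_t(\Phi-\mu)+(\mu^2-\Phi^2)G+\D G+O(\delta^3).
\end{equation}
If $x$ has a partner $y$, we join them by a unit speed minimizing geodesic $\sigma$ in $M_t$. It has length $\ell \leq Cd$. Viewing $\sigma$ as a curve in $\R^{n+1}$, we have
\begin{equation}\label{taylor}
\D G = \frac{2}{d^2}\int_0^\ell (\ell-s) \, \big( \nabla^2G(\sigma',\sigma')-\langle \nabla G(x),\sigma'' \rangle \big) \, ds.
\end{equation}
With or without a partner, we conclude that $|\D G| \leq C\delta^{1-\eps}$. Therefore,
\begin{equation}\label{ode}
\partial_t\Phi = \Phi^2G+O_*(\delta^\alpha)
\end{equation}
holds with $\alpha=1$.

Let $D=(G\Phi)^{-1}\partial_t$, and define endomorphisms $\xi=\Phi^{-1}h$ and $B=(G\Phi^2)^{-1}\nabla^2G$. The Weingarten map satisfies $\partial_th=\nabla^2V+Vh^2$. Hence (\ref{ode}) implies $D\xi=\xi^2-\xi+B+O_*(\delta^\alpha)$. Consider the vector field $\V=\sum_i (\lambda_i^2-\lambda_i)\frac{\partial}{\partial\lambda_i}$ on $\Gamma$. For any smooth symmetric function $\chi$ on $\Gamma$, regarded as a function of matrices, we obtain
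\begin{equation}\label{chain}
D(\chi(\xi)) = (\V\chi)(\xi)+\frac{\partial\chi}{\partial\xi_{ik}}B_{ik}+O_*(\delta^\alpha).
\end{equation}

\textit{Step 2:} We use coordinates $(p_1,\hdots,p_m,1-q_{m+1},\hdots,1-q_n)$ near $\zeta_m$. Then $\V p_i=-p_i+p_i^2$ and $\V q_i=q_i-q_i^2$. Let $\equiv$ denote equality modulo the ideal of smooth functions generated by the monomials $p_ip_kp_l$, $p_iq_k$, and $q_iq_k$. This ideal is preserved by $\V$. By concavity, there is a nonnegative quadratic form $Q$ such that
\[\gamma-\tfrac{1}{c} \equiv a\textstyle\sum p_i-b\sum q_i-Q(p).\]
Differentiating gives
\begin{align*}
\V\gamma &\equiv \textstyle -a\sum p_i+a|p|^2-b\sum q_i+2Q(p), \\
\V^2\gamma &\equiv \textstyle a\sum p_i-3a|p|^2-b\sum q_i-4Q(p), \\
\V^3\gamma &\equiv \textstyle -a\sum p_i+7a|p|^2-b\sum q_i+8Q(p).
\end{align*}
In particular,
\begin{align}
\V^2\gamma+\V\gamma &\equiv \textstyle -2 \, \big( a|p|^2+b\sum q_i+Q(p) \big), \label{alg1} \\
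\V^3\gamma+2\V^2\gamma-\V\gamma &\equiv 2 \, (\gamma-\tfrac{1}{c}). \label{alg2}
\end{align}
We evaluate at the eigenvalues of $\xi$. Here $p,q \to 0$. Since $\lambda_n \leq \mu \leq \Phi+C\delta^2$, we also have the one-sided bound $q_i \geq -C\delta^2$. The function $\gamma(\xi)=\frac{1}{c(1+\delta)}$ is constant, and $B=O_*(\delta)$. Two applications of (\ref{chain}) show that $(\V\gamma)(\xi)$ and $(\V^2\gamma)(\xi)$ are $O_*(\delta)$. Thus (\ref{alg1}) yields
\[|p|^2+|q| \leq C\delta^{1-\eps}+C \, (|p|^3+|p||q|+|q|^2).\]
Absorbing the last term, we find
\begin{equation}\label{pq}
|p|^2+|q| \leq C\delta^{1-\eps}.
\end{equation}

\textit{Step 3:} We now improve the exponent in (\ref{ode}). Let $\Pi$ be the orthogonal projection onto the span of $e_1,\hdots,e_m$. It is smooth, with uniform bounds, because of the gap between $\lambda_m$ and $\lambda_{m+1}$. By (\ref{pq}), $h=\Phi(I-\Pi)+O_*(\delta^{1/2})$. The Codazzi equations and (\ref{grad}) then show that $\nabla_i\Pi_{kl}$ is totally symmetric up to $O_*(\delta^{1/2})$. As $\Pi$ is a projection, $\nabla_i\Pi_{kl}=0$ if $k,l \leq m$ or $k,l>m$. Among any three indices, two are in the same range. Hence
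\begin{equation}\label{parallel}
h\Pi, \ \nabla\Pi, \ \nabla h = O_*(\delta^{1/2}).
\end{equation}
Next, (\ref{pq}) gives $\mu-\lambda_i \leq C\delta^{1-\eps}$ for $i>m$. The bound for $E$ in (\ref{integral}), together with Lemma \ref{two.point}(i), therefore implies
\begin{equation}\label{angular}
\iint |(I-\Pi)\nabla\mu|^2 \leq C\delta^{3-\eps}.
\end{equation}
Arguing as for (\ref{grad}), and then differentiating, we obtain
\begin{equation}\label{axial}
\nabla G=\Pi\nabla G+O_*(\delta^{3/2}), \qquad \nabla^2G=\Pi \, \nabla^2G \, \Pi+O_*(\delta^{3/2}).
\end{equation}

We return to (\ref{taylor}) and regard $\Pi$ as a projection of $\R^{n+1}$. By (\ref{parallel}), it varies by at most $C\delta^{1/2-\eps}$ along $\sigma$. Since $\sigma''$ is normal to $M_t$, it follows that $|\Pi(x)\sigma''| \leq C\delta^{1/2-\eps}$. The mean value of $\Pi(x)\sigma'$ is $-\ell^{-1}\Pi(x)W$, and $|\Pi(x)W| \leq Cd^2|\nabla\mu(x)|$ by Lemma \ref{two.point}(i). Hence $|\Pi\sigma'| \leq C|\nabla\mu(x)|+C\delta^{1/2-\eps}$ along $\sigma$. Using (\ref{grad}) and (\ref{axial}), we conclude that
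\[|\D G| \leq C|\nabla\mu|^2+C\delta^{3/2-\eps}\]
for each $\eps>0$. At points without a partner, this is immediate from (\ref{axial}). In view of (\ref{integral}) and (\ref{time}), the identities (\ref{ode}) and (\ref{chain}) hold with $\alpha=\frac{3}{2}$. \\

\textit{Step 4:} We can rewrite (\ref{ode}) as $\partial_t(G^{-2})=-2c(1+\delta)+O_*(\delta^{3/2})$. For any function $f$,
\[\partial_t\Delta f-\Delta\partial_tf = 2V\langle h,\nabla^2f \rangle+\langle 2 \, \text{\rm div}(Vh)-\nabla(VH),\nabla f \rangle.\]
For $f=G^{-2}$, the right hand side is $O_*(\delta^{3/2})$ by (\ref{grad}), (\ref{parallel}), and (\ref{axial}). Consequently, the function
\[\tau = \text{\rm tr} \, B = -\frac{\Delta(G^{-2})}{2c^2(1+\delta)^2}+O_*(\delta^2)\]
satisfies $D\tau=O_*(\delta^{3/2})$. By (\ref{pq}) and (\ref{axial}), formula (\ref{chain}) simplifies to
\[D(\chi(\xi)) = (\V\chi)(\xi)+\partial_1\chi(\zeta_m) \, \tau+O_*(\delta^{3/2}).\]
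Note that $\partial_1(\V\chi)(\zeta_m)=-\partial_1\chi(\zeta_m)$. Starting from $D(\gamma(\xi))=0$, we obtain by induction
\[(\V^l\gamma)(\xi) = (-1)^l \, a\tau+O_*(\delta^{3/2}), \qquad l=1,2,3.\]
Now (\ref{alg2}) and (\ref{pq}) give $a\tau = \gamma(\xi)-\frac{1}{c}+o(\delta) = -\frac{\delta}{c}+o(\delta)$. Since $\Delta\log G=\Phi^2\tau+O_*(\delta^2)$ and $\Phi \to r^{-1}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{integral}), a subsequence of $\delta^{-1}\nabla\log\mu$ converges weakly in $L^2_{\text{\rm loc}}$ to a vector field $U$. By (\ref{angular}), $U$ is tangent to the factor $\R^m$. As $\log\mu-\log\Phi=O(\delta^2)$ in $L^1_{\text{\rm loc}}$, Proposition \ref{laplacian} gives
\[\text{\rm div}_z \, U = -\frac{1}{acr^2}\]
in the sense of distributions. Hence, for almost all $\omega$, $t$, and $s$, the radial component of $U$ has mean value $-\frac{s}{macr^2}$ on the sphere $\{|z|=s\}$. The mean value of $|U|^2$ on that sphere is at least the square of this number.

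As $R \to \infty$, the Dirichlet Green's functions of (\ref{limit.operator}) increase to a kernel $\mathcal{H}$. It is the product of $(4\pi a|t|)^{-m/2}e^{-|z|^2/(4a|t|)}$ and a probability density on $S^{n-m}$. Since $\int \mathcal{H} \, |z|^2=2am|t|$, we obtain
\[2a\int \mathcal{H} \, |U|^2 \geq \frac{4|t|}{mc^2r^4} = \frac{2}{m} \Big( \frac{1}{cr^2}-\frac{1}{cr^4} \Big)\]
for almost all $t<0$. On the other hand, $E \geq (2a-o(1)) \, |\Pi\nabla\log\mu|^2$. We divide (\ref{green}) by $\delta^2$ and let $j \to \infty$, using $w \geq -C\delta^3$ and weak lower semicontinuity. Then we let $R \to \infty$. The result is
\[\frac{2}{m}\int_{-S}^0 \Big( \frac{1}{cr^2}-\frac{1}{cr^4} \Big) \, dt \leq \frac{1}{K}\int_{-S}^0 \frac{dt}{cr^2}.\]
As $S \to \infty$, the integral of $r^{-2}$ diverges, whereas that of $r^{-4}$ converges. Thus $K \leq \frac{m}{2}$.
\end{proof}

\section{A neckpinch which attains the bound}

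In this section, we prove Theorem \ref{sharp}. The barrier in Step 3 adapts the method of Friedman and McLeod \cite{Friedman-McLeod} for the semilinear heat equation, in the sharp form due to Souplet \cite{Souplet}. We again write $c=c_m$. \\

\textit{Step 1:} For $(z,y) \in \R^m \times \R^{n+1-m}$, let
\[\Psi(z,y) = \tfrac{1}{2}|y|^2-\eps-\sigma \, (|z|^2-|z|^4), \qquad \Omega_0=\{\Psi<0\},\]
where $0<\eps \ll \sigma \ll 1$. The second fundamental form of $M_0$ is the restriction of $|D\Psi|^{-1}D^2\Psi$ to the tangent space. Hence $|D\Psi| \, \lambda$ lies within $O(\sigma)$ of the segment from $\zeta_m$ to $\zeta_{m-1}$. This segment lies in $\Gamma$ by symmetry and convexity, and $\gamma \geq c^{-1}$ on it. Since $D^2\Psi \leq I$ on $\{|z| \leq 3\}$, Taylor's formula shows that the inscribed radius is at least $|D\Psi|$. Therefore $\mu \leq \Lambda G$ on $M_0$, where $\Lambda=c+C\sigma$. We fix $\sigma$ small, and in particular so that $\Lambda<c_l$ whenever $l>m$ and $\zeta_l \in \Gamma$.

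The inequality $\mu \leq \Lambda G$ is preserved by the flow (see \cite{ALM} or Lemma \ref{two.point}). Thus the curvatures stay in $\Gamma_0=\{\lambda \in \Gamma: \max_i\lambda_i \leq \Lambda\gamma(\lambda)\}$. As $\gamma$ vanishes on $\partial\Gamma$, the solution is admissible, with a cone independent of $\eps$. By the Evans-Krylov estimate, it exists as long as $G$ is bounded. Let $T$ be its maximal time. \\

\textit{Step 2:} We control the region away from the neck, with constants independent of $\eps$. In $\{|z| \geq \frac{1}{8}\}$, the hypersurface $M_0$ has bounded curvature and interior tangent balls of uniform size. Comparison with shrinking spheres shows that $M_t \cap \{|z| \geq \frac{1}{5}\}$ lies within distance $Ct$ of $M_0$ for small $t$.

Let $P \in M_t \cap \{|z| \geq \frac{1}{4}\}$, and let $e$ be the normal to $M_0$ at the nearest point. In $B_{2\sqrt{t}}(P)$, the hypersurfaces $M_s$, $s \leq t$, lie in a slab of width $Ct$ orthogonal to $e$, and $\Omega_s$ lies below the top of that slab. The argument leading to (\ref{tilt}) gives $1-\langle \nu,e \rangle \leq Ct \, (G+t^{-1/2})$ in $B_{\sqrt{t}}(P)$. We apply Lemma \ref{regularity} at the scale $\sqrt{t}$ and obtain
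\[G \leq Ct^{-1/2}, \qquad 1-\langle \nu,e \rangle \leq Ct^{1/2}\]
at $P$. This holds for $t<\min\{T,t_*\}$, where $t_*>0$ is small and independent of $\eps$. \\

\textit{Step 3:} Let $T' \leq \min\{T,t_*\}$ be maximal such that, for $t<T'$, the set $M_t \cap \{|z| \leq \frac{1}{2}\}$ has the form $\frac{1}{2}|y|^2=\varphi(s,t)$, where $s=|z|$ and $\varphi$ is smooth and positive. Put $p=\varphi_s/s$ and $v=\varphi_s^2/(2\varphi)$. The flow equation reads
\[-\varphi_t = \Theta := \gamma \Big( \frac{v-\varphi_{ss}}{1+v},\underbrace{-p,\hdots,-p}_{m-1},1,\hdots,1 \Big).\]
Since $\Theta \geq \Lambda^{-1}$, we have $T' \leq \Lambda\eps$. We fix $\eps$ so small that $\Lambda\eps<t_*$. Initially $p \geq \sigma$. By Step 2, $p \geq \frac{\sigma}{2}$ for $s=\frac{1}{2}$, provided that $t_*$ was chosen small enough. Differentiating the equation gives
\[p_t = \alpha_1 \Big( \frac{p_{ss}+2p_s/s}{1+v}+\frac{p}{\varphi} \, \frac{(1+\varphi_{ss})(v-\varphi_{ss})}{(1+v)^2} \Big)+\alpha_2 \, \frac{p_s}{s}.\]
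Here $\alpha_1=\partial_1\gamma \in (0,C]$ and $\alpha_2=\sum_{i=2}^m \partial_i\gamma \geq 0$, and $p_s/s$ means $p_{ss}$ at $s=0$.

Fix $\theta \in (0,1)$. We claim that, if $A$ is sufficiently large, then
\begin{equation}\label{lower}
p>f(\varphi) := \frac{\theta}{ac\ell}, \qquad \ell=A-\log\varphi.
\end{equation}
As $\ell \geq A$, this holds on the parabolic boundary. Note that $f'=\frac{f}{\varphi\ell}$ and $f'' \geq -\frac{f}{\varphi^2\ell}$. At a first point where $p=f$, we have $p_s=f'\varphi_s$, and therefore
\[\varphi_{ss}=f+\frac{2v}{\ell}, \qquad p_{ss} \geq -\frac{2fv}{\varphi\ell}, \qquad \frac{p_s}{s} \geq 0, \qquad p_t \leq -\frac{f\Theta}{\varphi\ell}.\]
It follows that $\frac{\Theta}{\ell}+\alpha_1J \leq 0$, where, for $A$ large,
\[J = \frac{(1+\varphi_{ss})(v-\varphi_{ss})}{(1+v)^2}-\frac{2v}{\ell(1+v)} \geq \frac{\frac{1}{2}v-f(1+f)}{(1+v)^2}-\frac{4}{\ell^2}.\]
If $v \geq 4f$, we get $\frac{1}{\Lambda\ell} \leq C\ell^{-2}$. If $v \leq 4f$, then $\Theta=\frac{1}{c}+O(\ell^{-1})$ and $\alpha_1=a+O(\ell^{-1})$, and we get $\frac{1-\theta}{c\ell} \leq C\ell^{-2}$. Both inequalities fail for $A$ large. This proves (\ref{lower}). \\

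\textit{Step 4:} We show that $\varphi(0,t) \to 0$ as $t \to T'$. Otherwise, since $p>0$, the radius $r=\sqrt{2\varphi}$ has a positive lower bound on $\{|z| \leq \frac{1}{2}\}$. As a function of $z$, it solves a parabolic equation $r_t=\mathcal{F}(D^2r,Dr,r)$ with $0 \leq \partial\mathcal{F}/\partial r \leq Cr^{-2}$. We differentiate in $t$ and apply the maximum principle, using Step 2 on the boundary. This bounds $|r_t|=G\sqrt{1+|Dr|^2}$. Hence $G$ is bounded on all of $M_t$, and $|Dr|$ is bounded as well. The flow and the graphical representation then extend past $T'$, which is a contradiction.

At $z=0$, we have $\lambda_n=r^{-1}$ and $G=\Theta r^{-1}$, and concavity gives $\Lambda^{-1} \leq \Theta \leq c^{-1}-amp$. Thus $G \to \infty$ there, $T'=T$, and $\ell=2\log G+O(1)$. By (\ref{lower}),
\[\frac{\mu}{cG} \geq \frac{1}{c\Theta} \geq 1+acmp \geq 1+\frac{\theta m}{2\log G+O(1)}.\]
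The solution does not depend on $\theta$, so we may let $\theta \to 1$. Together with Theorem \ref{main}, this proves Theorem \ref{sharp}. At the same points, $\lambda_1+\hdots+\lambda_m=-mp/r \leq -cmpG$, so Corollary \ref{HI} is sharp as well.

\appendix

\section{Two-point computations}

We prove the two statements of Section 2, following the method of \cite{Andrews},\cite{ALM},\cite{Brendle2}.

\begin{proof}[Proof of Lemma \ref{two.point}]
\textit{Case 1:} Suppose that $x$ has a partner $y$. The function $Z=\frac{\phi}{2}|W|^2-\langle W,\nu \rangle$ is nonnegative in a backward neighborhood of $(x,y,t)$ and vanishes at that point. The inscribed ball touches at $y$, so $\nu(y)=\nu(x)-\phi W$, and the vectors $\bar{e}_i=e_i-2d^{-2}\langle W,e_i \rangle W$ form an orthonormal frame at $y$. Let $\bar{h}_{ii}=h(\bar{e}_i,\bar{e}_i)$. In normal coordinates adapted to these frames,
\begin{align*}
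\partial_{x_i}Z &= \tfrac{d^2}{2}\nabla_i\phi+(\phi-\lambda_i)\langle W,e_i \rangle, \\
\partial_{x_i}^2Z &= \tfrac{d^2}{2}(\nabla_i\nabla_i\phi+\lambda_i^2\phi-\lambda_i\phi^2)+2\nabla_i\phi \, \langle W,e_i \rangle-\langle W,\nabla h_{ii} \rangle+\phi-\lambda_i, \\
\partial_{x_i}\partial_{y_i}Z &= -(\phi-\lambda_i)+2d^{-2}\langle W,e_i \rangle \, \partial_{x_i}Z, \\
\partial_{y_i}^2Z &= \phi-\bar{h}_{ii}, \\
\partial_tZ &= \tfrac{d^2}{2}(\partial_t\phi-\phi^2V-\D V).
\end{align*}
The first and last identities give (i) and (ii). By concavity, $\sum_i G^i(\lambda_i-\bar{h}_{ii}) \leq G(x)-G(y)$. Hence the inequality $\sum_i G^i(\partial_{x_i}+\partial_{y_i})^2Z \geq 0$ implies
\begin{equation}\label{second}
0 \leq \frac{d^2}{2} \Big( G^{ij}\nabla_i\nabla_j\phi+|h|_G^2\phi-\phi^2\sum_i G^i\lambda_i-\D G \Big)+2\sum_i G^i\nabla_i\phi \, \langle W,e_i \rangle.
\end{equation}
Using (i) and $\sum_i G^i\lambda_i=G$, we obtain (iii). \\

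\textit{Case 2:} Suppose that $x$ has no partner, so that $\mu=\lambda_n$. The tensor $\phi g-h$ is nonnegative. Differentiating it in time on the null vector $e_n$ gives (ii). For any unit null vector $v$, we have $\nabla\phi=(\nabla h)(v,v)$. Since $k(x,\exp_x(sv))=\mu+\frac{s}{3}(\nabla_vh)(v,v)+O(s^2)$ is at most $\mu$, it follows that $\nabla_v\phi=0$. This proves (i).

By the Codazzi equations, $\nabla_nh_{ni}=\nabla_i\phi$. We have $\nabla_k\nabla_k\phi \geq \nabla_k\nabla_kh_{nn}$ for each $k$. For $k=n$, we evaluate $\phi g-h$ on the vector $e_n+s\sum_{\lambda_i<\mu} \frac{\nabla_i\phi}{\mu-\lambda_i}e_i$ along the geodesic $\exp_x(se_n)$, using a parallel frame. This gives the stronger inequality
\[\nabla_n\nabla_n\phi \geq \nabla_n\nabla_nh_{nn}+2\sum_{\lambda_i<\mu} \frac{(\nabla_i\phi)^2}{\mu-\lambda_i}.\]
Let $\ddot{G}$ be the Hessian of $G$ with respect to $h$. By Simons' identity,
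\[\sum_k G^k\nabla_k\nabla_kh_{nn} = \nabla_n\nabla_nG+\mu^2G-|h|_G^2\mu-\ddot{G}(\nabla_nh,\nabla_nh).\]
In the standard formula $\ddot{G}(A,A)=\sum_{i,k} \partial_i\partial_k\gamma \, A_{ii}A_{kk}+\sum_{i \neq k} \frac{G^i-G^k}{\lambda_i-\lambda_k}A_{ik}^2$, the first sum and each term of the second are nonpositive. Hence
\[-\ddot{G}(\nabla_nh,\nabla_nh) \geq 2\sum_{\lambda_i<\mu} \frac{G^i-G^n}{\mu-\lambda_i} \, (\nabla_i\phi)^2.\]
Adding these contributions gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{noncollapsing}]
Let $\phi=\Lambda_0e^{Nt}G$. Given $N \geq 1$, we choose $\Lambda_0$ so that $\phi \geq N+2|h|$ everywhere and $\phi>\mu$ at $t=0$. The constants below do not depend on $N$ or $\Lambda_0$. Suppose that $\phi=\mu$ for the first time at $(x,t)$. Since $\phi>\lambda_n$, the supremum defining $\mu$ is attained at a point $y \neq x$, at distance $d \leq 2/\phi$. We use normal coordinates on $X$ centered at $F(x,t)$. In these coordinates, a Euclidean ball of radius $1/\phi$ touches from the inside at $x$ and $y$. Hence $G+|h| \leq C\phi \leq C/d$ at both points.

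Write $\frac{1}{2}d(P,Q)^2=\frac{1}{2}|P-Q|^2+\mathcal{E}(P,Q)$. The smooth function $\mathcal{E}$ vanishes to second order on $\{P=0\}$ and on $\{Q=0\}$. We have
\[\tfrac{\phi}{2} \, d(P,Q)^2+\langle \exp_P^{-1}(Q),\nu \rangle = Z+\phi\mathcal{E}-D_P\mathcal{E}(\nu),\]
where $Z$ is the expression from Case 1, formed with the Riemannian normal. At $P=0$, we have $\mathcal{E}=D_P\mathcal{E}=0$, $|D_P^2\mathcal{E}|+|D_P^3\mathcal{E}| \leq Cd^2$, and $|D_QD_P^2\mathcal{E}| \leq Cd$. The ambient curvature changes $\partial_{x_i}^2\nu$ by $O(1)$. At $y$, the second fundamental form and the velocity differ from their Euclidean counterparts by $O(d)$. Therefore, the first identity of Case 1 holds for the Riemannian two-point function with an error $O(d^2)$, and the other four hold, with $V=G$, up to errors $O(d)$.

Consequently, (\ref{second}) holds up to an error $O(d)$. We combine it with the inequality for the time derivative, and use $\sum_i G^i\lambda_i \geq G$. This gives
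\[\frac{d^2}{2} \, (L\phi-|h|_G^2\phi)+\frac{4}{d^2}\sum_i G^i(\phi-\lambda_i)\langle W,e_i \rangle^2 \leq Cd.\]
Let $s=\phi d \in (0,2]$. Then $\sum_i \langle W,e_i \rangle^2=d^2(1-\frac{s^2}{4})$. Moreover, $L\phi-|h|_G^2\phi \geq (N-C)\phi$. Multiplying by $\phi$, we arrive at
\[\frac{s^2}{2} \, (N-C)+\frac{N^2}{C} \Big( 1-\frac{s^2}{4} \Big) \leq C.\]
This is impossible if $N$ is large. Thus $\mu \leq \Lambda_0e^{NT}G$.
\end{proof}

\end{document}
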